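\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,longtable,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Zp}{\widehat{\ZZ}'}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
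\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\wild}{wild}

\title[The wild monodromy of curves]{A classification of the wild monodromy of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $p$, we classify the actions of wild inertia on prime-to-$p$ fundamental groups of curves over $p$-adic fields. The genus and the wild conductor exponents over finite extensions form a complete invariant, and every rational representation of even dimension occurs after a tame extension. We deduce that each such action comes from a group of mapping classes of a surface, even when the action on the special fibre does not lift to characteristic $0$. An appendix shows that the classification fails for $p=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a curve over a finite extension $K$ of $\QQ_p$. Its conductor exponent has a tame part and a wild part. The wild part, $n_{C,\wild}$, is an integer computed from the action of the wild inertia group $W_K$ on the Tate module $V_\ell J_C$, for any $\ell\ne p$. It therefore measures how $W_K$ acts on the \emph{abelian} covers of $C$. The same group acts on the non-abelian covers. Write $\Pi_C$ for the maximal prime-to-$p$ quotient of $\pi_1(C_{\overline K})$. We call the pair
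\[\bigl(\Pi_C,\ W_K\to\Out(\Pi_C)\bigr)\]
the \emph{wild monodromy} of $C$.

On the abelian side there are explicit formulae. Hyperelliptic curves are treated for odd $p$ in \cite[Theorem 11.3]{M2D2}, and tame cyclic covers of $\Proj^1$ in \cite[\S4]{OSS}. Spencer \cite{Spencer} proved that a simply branched cover of $\Proj^1$ of degree less than $p$ has the wild conductor exponent of a hyperelliptic curve with the same branch locus, and extended the resulting formula to arbitrary branching in \cite{Spencer2}.

On the non-abelian side, the fundamental group usually carries more information than the Jacobian. For a semistable curve, inertia acts on $\Pi_C$ by Dehn twists \cite{AMO}, and this action detects bad reduction even when $V_\ell J_C$ is unramified \cite{Oda}. The Galois action on the pro-$p$ fundamental group of a hyperbolic curve determines the curve itself \cite{Mochizuki}. Wild monodromy is trivial when $C$ is semistable (cf.\ \cite{Kisin}), and so it always has finite image.

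In this work we classify wild monodromy for all curves and all odd $p$. In contrast with the results just quoted, it is determined by conductor exponents.

\begin{theorem}\label{thm:1}
Let $p$ be odd, and let $C$ and $C'$ be curves of genus $g$ over $K$. The following are equivalent.
\begin{enumerate}
\item $C$ and $C'$ have the same wild conductor exponent over every finite extension of $K$.
\item $V_\ell J_C\cong V_\ell J_{C'}$ as representations of $W_K$.
\item $C$ and $C'$ have isomorphic wild monodromy.
\end{enumerate}
Moreover, $C\mapsto V_\ell J_C$ induces a bijection between isomorphism classes of wild monodromies of genus $g$ curves over finite tame extensions of $K$ and isomorphism classes of representations $W_K\to\mathrm{GL}_{2g}(\QQ)$ with open kernel.
\end{theorem}

A formula for wild conductor exponents thus determines the action of $W_K$ on all prime-to-$p$ covers. For instance, applying \cite[Corollary 1.3]{Spencer2} over every finite extension of $K$ gives the following.

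\begin{corollary}
Let $C\to\Proj^1$ and $C'\to\Proj^1$ be covers over $K$ of the same degree $n$, with $2\le n<p$. If they have the same branch divisor, counted with multiplicity, then $C$ and $C'$ have isomorphic wild monodromy.
\end{corollary}

The classification comes with normal forms. These are complex curves, and so they give a topological description of wild monodromy, like the description of semistable monodromy by Dehn twists.

\begin{theorem}\label{thm:2}
Let $p$ be odd and let $C/K$ be a curve of genus $g\ge1$.
\begin{enumerate}
\item The wild monodromy of $C$ is that of an action of a finite quotient of $W_K$ on a complex nodal curve of compact type, whose components are lines, elliptic curves and copies of $y^2=x^p-1$.
\item Let $\Sigma$ be a closed oriented surface of genus $g$. There is a group $\Gamma$ of mapping classes of $\Sigma$, and an identification of $\Pi_C$ with the prime-to-$p$ completion of $\pi_1(\Sigma)$, such that the image of $W_K$ in $\Out(\Pi_C)$ is a Sylow $p$-subgroup of the closure of $\Gamma$. The group $\Gamma$ is an extension of a finite $p$-group by a group generated by Dehn twists about disjoint separating circles.
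\end{enumerate}
\end{theorem}

Both theorems are proved by counting covers. To state the count, we need some notation.

\begin{notation}
Let $W_K$ act on $\Pi_C$ through a finite quotient $Q$. By the Schur--Zassenhaus theorem this outer action lifts to an action, uniquely up to conjugacy. Artin's induction theorem gives unique $a_H\in\ZZ[1/p]$ with
\[2-\Tr(\,\cdot\mid V_\ell J_C)=\sum_H a_H\Ind_H^Q\one,\]
where $H=\langle h\rangle$ runs over the cyclic subgroups of $Q$ up to conjugacy.
\end{notation}

\begin{theorem}[cf.\ Theorem \ref{thm:proper}]\label{thm:3}
Let $p$ be odd and $g\ge1$, and let $Q$ act on a finite group $N$ of order prime to $p$. Then
\[|\Hom_Q(\Pi_C,N)|=|N^Q|\sum_{\chi\in\Irr(N)^Q}\ \prod_H\left(\frac{\hat\chi(h)}{|N^H|}\right)^{a_H}.\]
Here $\hat\chi$ is the canonical extension of $\chi$ to $N\rtimes H$, and real roots are taken.
\end{theorem}

If $Q$ acts faithfully on a Riemann surface, then $a_H$, for $H\ne1$, is the number of branch points with inertia group $H$, and Theorem \ref{thm:3} is a form of Frobenius' formula. For wild inertia these numbers can be negative or fractional. This is the source of Bertin's obstruction to lifting \cite{Bertin}. Theorem \ref{thm:2} holds regardless.

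\begin{example}
Suppose $C$ has potentially good reduction with special fibre $y^p+y=x^{p+1}$, on which $W_K$ acts through the Heisenberg group $Q$ of order $p^3$. A non-central subgroup $H$ of order $p$ has $a_H=2/p$, so the action does not lift to a smooth curve in characteristic $0$. Writing $Z$ for the centre of $Q$, we have
\[V_\ell J_C=\Ind_H^Q\one-\Ind_{HZ}^Q\one.\]
The wild monodromy of $C$ is therefore that of $p$ copies of the complex curve $y^2=x^p-1$, attached to a line at the $p$-th roots of unity.
\end{example}

\begin{remark}
Theorem \ref{thm:1} is false for $p=2$ (Appendix \ref{app:A}), and its analogue for the whole inertia group is false by \cite{Oda}. Our isomorphisms come from a compactness argument and are not explicit. The proof uses the Oort conjecture, proved by Obus--Wewers and Pop, and one consequence of the classification of finite simple groups.
\end{remark}

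In \S\ref{sec:cyclic} we count torsors under a group on which $Q$ acts through a cyclic quotient. We do this by cutting the special fibre into pieces and using the gluing formalism of finite gauge theory \cite{FQ}. In \S\ref{sec:punctured} we treat arbitrary actions on punctured curves, one chief factor at a time. The use of Euler characteristics for abelian chief factors goes back to Serre \cite{Serre90} (see also \cite{KM}), and the result is a geometric counterpart of Wielandt's fixed point formula \cite{Wielandt}. For proper curves the count involves roots of unity. In \S\ref{sec:proper} we determine them by a congruence modulo $p$ with the count that ignores the action, and prove Theorem \ref{thm:3}. Theorems \ref{thm:1} and \ref{thm:2} follow in \S\ref{sec:models}.

\subsection*{Conventions}
Outside Appendix \ref{app:A}, the prime $p$ is odd. A curve over $K$ is smooth, projective and geometrically connected. A \emph{$p'$-group} is a finite group of order prime to $p$. Homomorphisms and cocycles of profinite groups are continuous, and complex representations have finite image. We fix a prime $\pp$ of $\overline\QQ\subset\CC$ above $p$.

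\section{Notation}

\renewcommand{\arraystretch}{1.3}
\begin{longtable}{p{.20\textwidth}p{.72\textwidth}}
Notation & Meaning\\ \hline
$W_K$ & Wild inertia subgroup of $\Gal(\overline K/K)$\\
$Q$ & A finite $p$-group\\
$\Zp$ & The product of the $\ZZ_\ell$ for $\ell\ne p$\\
$M^H$ & Fixed points of $H$ on $M$\\
$\Irr(M\mid\lambda)$ & Irreducible characters of $M$ lying over a character $\lambda$ of a central subgroup\\
$\hat\theta$, $\theta_H$ & Canonical extension and Glauberman correspondent (\S\ref{sec:coprime})\\
$\int_\Gamma f$, $f_\theta$ & Weighted sum over torsors, and boundary function (\S\ref{sec:surfaces})\\
$\Pi_Y$, $E_Y$, $\chi_Y$ & Fundamental groups and Euler character of a $Q$-curve (\S\ref{sec:Qcurves})\\
$\langle f\rangle_Y$, $\kappa_Y(\theta)$ & Products over cyclic subgroups (\S\ref{sec:Qcurves})
\end{longtable}

\section{Background}

\subsection{Rational characters and wild conductor exponents}

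Let $H$ run over the cyclic subgroups of $Q$ up to conjugacy. By Artin's theorem \cite[\S13.1]{SerreReps}, every rational-valued virtual character of $Q$ is uniquely of the form $\sum_H a_H\Ind_H^Q\one$, and $|Q|a_H\in\ZZ$. In particular, the Gram matrix
\begin{equation}\label{eq:gram}
\bigl(\dim\FF_\ell[Q/J]^H\bigr)_{H,J}=\bigl(\langle\Ind_H^Q\one,\Ind_J^Q\one\rangle\bigr)_{H,J}
\end{equation}
is invertible. Since $p$ is odd, more is true.

\begin{theorem}[{\cite{Roquette}, \cite{Bouc}}]\label{thm:roquette}
A representation of $Q$ with rational character is defined over $\QQ$. Every non-trivial irreducible $\QQ$-representation of $Q$ has the form $\Ind_B^Q\one-\Ind_A^Q\one$, with $B\le A\le Q$ and $[A:B]=p$.
\end{theorem}

Recall that $W_K$ acts on $V_\ell J_C$ through a finite quotient, with a rational character independent of $\ell$.

\begin{lemma}\label{lem:conductors}
The $W_K$-representation $V=V_\ell J_C$ determines, and is determined by, its dimension and the wild conductor exponents of $C$ over the finite extensions of $K$.
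\end{lemma}

\begin{proof}
One direction is the definition of the wild conductor exponent. For the other, take a finite Galois extension $L/K$ such that $W_L$ acts trivially. Let $H$ be a cyclic subgroup of the wild inertia group of $L/K$, with lower ramification groups $H_i$. The wild conductor exponent over $L^H$ is
\[\sum_{i\ge1}\frac{|H_i|}{|H|}\codim V^{H_i}.\]
Since $H_1=H$, this determines $\dim V^H$ by induction on $|H|$. These dimensions determine $V$ because \eqref{eq:gram} is invertible.
\end{proof}

\subsection{Coprime actions}\label{sec:coprime}

Let a finite $p$-group $H$ act on a $p'$-group $M$. Then $H^1(H,M)$ is trivial and $|M^H|\equiv|M|\pmod p$. Taking $H$-fixed points is exact on $p'$-groups. An invariant $\theta\in\Irr(M)$ has a unique extension $\hat\theta$ to $M\rtimes H$ whose determinant is trivial on $H$, called the \emph{canonical extension}.

\begin{theorem}[{Glauberman, see \cite[Chapter 13]{Isaacs}}]\label{thm:glauberman}
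Suppose $H$ is cyclic. There is a natural bijection $\theta\mapsto\theta_H$ from $\Irr(M)^H$ to $\Irr(M^H)$, and for each $\theta$ a sign $\epsilon$, such that
\[\hat\theta(mh)=\epsilon\,\theta_H(m)\]
for all $m\in M^H$ and all generators $h$ of $H$. For $J\le H$ we have $(\theta_J)_H=\theta_H$.
\end{theorem}

Thus $\hat\theta(h)$ is an integer congruent to $\theta(1)$ modulo $p$. We put
\[\tau_\theta(H)=\frac{\hat\theta(h)}{|M^H|}.\]
The following is our only use of the classification of finite simple groups.

\begin{theorem}[{\cite[Theorem 7.1.2]{GLS}}]\label{thm:cfsg}
If $S$ is a non-abelian simple $p'$-group, then the Sylow $p$-subgroups of $\Aut(S)$ are cyclic.
\end{theorem}

The universal central extension $\tilde S$ is again a $p'$-group, and $\Aut(\tilde S)=\Aut(S)$.

\subsection{Torsors on surfaces}\label{sec:surfaces}

Let a group $\Gamma$ act on a finite group $M$, with $Z^1(\Gamma,M)$ finite. For a function $f$ on $H^1(\Gamma,M)$, write
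\[\int_\Gamma f=\frac1{|M|}\sum_{z\in Z^1(\Gamma,M)}f(z)=\sum_{z\in H^1(\Gamma,M)}\frac{f(z)}{|\Aut z|}.\]
This depends only on the groupoid of torsors and the function on it.

Suppose $\Gamma=\langle c\rangle$ is infinite cyclic and $\theta\in\Irr(M)$ is invariant. Choose an extension $\tilde\theta$ to $M\rtimes\langle c\rangle$. We call
\[f_\theta(z)=\tilde\theta(z(c)c)\]
a \emph{boundary function} with \emph{label} $\theta$. It is unique up to a root of unity. By the orthogonality relations on the coset $Mc$, the $f_\theta$ form an orthonormal basis for the functions on $H^1(\Gamma,M)$.

We need a twisted form of Frobenius' formula. For closed surfaces, see \cite{Turaev}.

\begin{lemma}\label{lem:frobenius}
Let $\Sigma$ be a compact connected oriented surface with boundary loops $c_1,\dots,c_n$, where $n\ge1$. Let $\Gamma=\pi_1(\Sigma)$ act on $M$, and let $f_{\theta_j}$ be a boundary function for $c_j$. Then $\int_\Gamma\prod_jf_{\theta_j}=0$ unless all $\theta_j$ equal one $\Gamma$-invariant character $\theta$. In that case
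\[\int_\Gamma\prod_jf_{\theta_j}=\zeta\cdot\left(\frac{\theta(1)}{|M|}\right)^{\chi(\Sigma)}\]
for a root of unity $\zeta$. If all $f_{\theta_j}$ come from one extension of $\theta$ to $M\rtimes\Gamma$, then $\zeta=1$.
\end{lemma}

\begin{proof}
Use the relation $\prod_i[a_i,b_i]\prod_jc_j=1$. In $\CC[M\rtimes\Gamma]$, put
\[\eta_i=\sum_{a\in Ma_i,\ b\in Mb_i}aba^{-1}b^{-1},\qquad \phi_j=\sum_{m\in M}\tilde\theta_j(mc_j)\,mc_j.\]
The integral is $|M|^{-1}$ times the coefficient of $1$ in $\prod\eta_i\prod\phi_j$. Every factor commutes with $M$. Let $e_\theta\in\CC[M]$ be the central idempotent of the dual of $\theta$. Since $\phi_j=e_{\theta_j}\phi_j$, the product vanishes unless all $\theta_j$ are equal, say to $\theta$.

If an element supported on a coset $My$ commutes with $M$, then it is killed by $e_\theta$ unless $y$ fixes $\theta$. Apply this to $\eta_i$, to $\sum_aaba^{-1}$ and to $\sum_bba^{-1}b^{-1}$. We find that $e_\theta\eta_i=0$ unless $a_i$ and $b_i$ fix $\theta$.

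If $\theta$ is invariant, then it extends to a representation $R$ of $M\rtimes\Gamma$, because $\Gamma$ is free. After scaling by roots of unity, all $f_{\theta_j}$ come from $R$. By Schur's orthogonality relations, $\eta_i$ and $\phi_j$ act on the dual of $R$ as $(|M|/\theta(1))^2$ and $|M|/\theta(1)$. So the product is $(|M|/\theta(1))^{2-\chi(\Sigma)}e_\theta$, and the coefficient of $1$ in $e_\theta$ is $\theta(1)^2/|M|$.
\end{proof}

The next lemma will let us glue components on which $Q$ acts with different kernels.

\begin{lemma}\label{lem:circle}
Let $\Zp\times H$ act on a $p'$-group $M$, where $H=\langle h\rangle$ is a cyclic $p$-group. Let $t$ generate $\Zp$ and let $J\le H$. The groupoid of $M$-torsors for $\Zp\times H$ is equivalent to that of $M^J$-torsors for the infinite cyclic group $\langle th\rangle$.

The boundary functions of the latter have labels $\theta_J$, for the invariant $\theta\in\Irr(M)$. Up to a root of unity, the function attached to $\theta$ is independent of $J$ and $h$. Changing $t$ replaces $\theta$ by a Galois conjugate.
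\end{lemma}

\begin{proof}
Taking $J$-fixed points gives an equivalence with $M^J$-torsors for $\Zp\times H/J$. In $M^J\rtimes(\Zp\times H/J)$, every element of the coset $M^Jth$ topologically generates a complement to $M^J$. This gives the first claim, and Theorem \ref{thm:glauberman} gives the labels.

Represent a torsor by a cocycle which is trivial on $H$, so that $m=z(t)$ lies in $M^H$. Let $\psi$ be the restriction of $\tilde\theta_J$ to $M^J\rtimes\Zp$; here we scale $\tilde\theta_J$ so that it is defined on $M^J\rtimes(\Zp\times H)$. Theorem \ref{thm:glauberman}, applied to a finite quotient of $M^J\rtimes\Zp$, gives
\[\tilde\theta_J(mth)=\zeta\,\psi_H(mt)\]
with $\zeta$ a root of unity independent of $m$. The same identity with $1$ in place of $t$ shows that $\psi_H$ extends $(\theta_J)_H=\theta_H$. So the right-hand side is a boundary function for $J=H$. Finally, replacing $t$ by $t^u$ replaces $mt$ by $(mt)^u$, which applies a Galois automorphism to character values.
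\end{proof}

\subsection{Nodal curves with a group action}\label{sec:Qcurves}

\begin{definition}
A \emph{$Q$-curve} is a connected projective nodal curve $Y$ over an algebraically closed field of characteristic $0$ or $p$, with a finite set of smooth points called \emph{punctures} and an action of $Q$ preserving that set. The action need not be faithful. We assume that $Y$ has a puncture or has positive arithmetic genus. We write $Y^\circ$ for the complement of the nodes and punctures.
\end{definition}

As $p$ is odd, $Q$ never swaps the branches at a node. At each node, choose a non-zero element of the tensor product of the two tangent lines. It identifies the prime-to-$p$ covers of the two punctured branches. An \emph{admissible cover} of $Y$ is a prime-to-$p$ \'etale cover of $Y^\circ$ together with an isomorphism between its two restrictions at each node. Let $\Pi_Y$ be the maximal prime-to-$p$ quotient of the fundamental group of this category.

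Our choices can be made $Q$-invariant up to $p$-power roots of unity, and multiplication by such a root lifts canonically to prime-to-$p$ covers of a punctured tangent line. So $Q$ acts on the category. The equivariant objects are classified by an extension
\[1\to\Pi_Y\to E_Y\to Q\to1.\]
We fix a splitting. Every $p$-subgroup of $E_Y$ is conjugate into $Q$.

We use the following standard consequences of the specialisation theory of tame covers (\cite[XIII]{SGA1}, \cite{Saidi}).
\begin{enumerate}
\item[(A)] Let $C/K$ have positive genus and acquire a Galois-equivariant semistable model over a finite Galois extension $L$. The wild inertia group $Q$ of $L/K$ acts on the geometric special fibre $Y$, and $\Pi_C\cong\Pi_Y$ compatibly with the outer actions of $W_K$.
\item[(B)] $\Pi_Y$ is the prime-to-$p$ completion of the fundamental group of a surface with the genus and punctures of $Y$, and has the cohomology of that surface with $p'$-coefficients. For such coefficients, $H^i(E_Y,M)=H^i(\Pi_Y,M)^Q$. Hence $H^2(E_Y,M)=0$ if $Y$ has punctures, and otherwise $E_Y$ satisfies Poincar\'e duality in dimension $2$ with trivial orientation character.
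\item[(C)] An open subgroup of $E_Y$ with image $Q_1\le Q$ is $E_{Y_1}$ for a $Q_1$-curve $Y_1$, namely the corresponding admissible cover.
\end{enumerate}

Let $\chi_Y$ be the rational-valued virtual character of $Q$ on $\sum_i(-1)^iH^i(Y^\circ,\QQ_\ell)$. By the Mayer--Vietoris sequence it is also the character on $\sum_i(-1)^iH^i(\Pi_Y,\QQ_\ell)$, since $H^0$ and $H^1$ of the vanishing circles cancel. In the situation of (A), $\chi_Y=2-\Tr(\,\cdot\mid V_\ell J_C)$.

\begin{notation}
Write $\chi_Y=\sum_Ha_H\Ind_H^Q\one$. For a conjugation-invariant function $f$ from cyclic $p$-subgroups of $E_Y$ to non-zero real numbers, put
\[\langle f\rangle_Y=\prod_Hf(H)^{a_H},\]
taking real roots. If $Q$ acts on a $p'$-group $M$ and fixes $\theta\in\Irr(M)$, put $\kappa_Y(\theta)=\langle\tau_\theta\rangle_Y$.
\end{notation}

We have $\sum_H|Q|a_H\equiv\chi_Y(1)\pmod{p-1}$. Raising to the power $|Q|$ therefore shows that
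\begin{equation}\label{eq:kappa}
\kappa_Y(\theta)\equiv\left(\frac{\theta(1)}{|M|}\right)^{\chi_Y(1)}\pmod\pp.
\end{equation}

The abelian case of our count is a form of Deligne's Euler characteristic formula (cf.\ \cite{Illusie}).

\begin{proposition}\label{prop:euler}
For $\ell\ne p$ and a finite $\FF_\ell[E_Y]$-module $M$, we have
\[\sum_i(-1)^i\dim H^i(E_Y,M)=\sum_Ha_H\dim M^H.\]
\end{proposition}

\begin{proof}
Let $E_Y$ act through a finite quotient $G=N\rtimes Q$. Let $Y'\to Y$ be the corresponding $N$-cover, and $\psi$ the virtual character of $G$ on the cohomology of $Y'^\circ$. The group $N$ acts freely on $Y'^\circ$, so $\psi$ vanishes on each element whose prime-to-$p$ part is non-trivial. In characteristic $p$ this is \cite[Theorem 3.2]{DL}, and in characteristic $0$ it is the Lefschetz formula.

The $p$-elements in a coset $N\sigma$ are conjugate, and the average of $\psi$ over this coset is $\chi_Y(\sigma)$. These properties determine $\psi$, and $\Ind_Q^G\chi_Y$ shares them. Hence $\psi=\sum_Ha_H\Ind_H^G\one$. This proves the formula when $M$ is the reduction of a $\ZZ_\ell[G]$-lattice. Such reductions generate the Grothendieck group of $\FF_\ell[G]$-modules \cite[\S16.1]{SerreReps}, and both sides are additive.
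\end{proof}

\begin{lemma}\label{lem:RH}
Let $E_1=E_{Y_1}$ be open in $E=E_Y$, and let $f$ be a positive conjugation-invariant function on the cyclic $p$-subgroups of $E_1$. Then $\langle f\rangle_{Y_1}=\langle f^\uparrow\rangle_Y$, where
\[f^\uparrow(H)=\prod_{x\in H\backslash E/E_1}f(x^{-1}Hx\cap E_1).\]
\end{lemma}

\begin{proof}
If $f(H)=|M^H|$ for an $\FF_\ell[Q_1]$-module $M$, this follows from Shapiro's lemma and Proposition \ref{prop:euler}. The logarithms of both sides are linear in $\log f$, and these examples span by the invertibility of \eqref{eq:gram}.
\end{proof}

Lastly, we record a way to create orbits of a given type.

\begin{lemma}\label{lem:tree}
For $A\le Q$ there is a tree of projective lines with a $Q$-action, a smooth fixed point $\infty$, and a further orbit of smooth points isomorphic to $Q/A$.
\end{lemma}

\begin{proof}
If $A=Q$, take $\Proj^1$ with trivial action. Otherwise choose a normal subgroup $Q'\supseteq A$ of index $p$, and by induction a tree $T'$ for $A\le Q'$. Let $Q/Q'$ act on $\Proj^1$ by rotations in characteristic $0$ and by translations in characteristic $p$. Attach the $p$ trees $Q\times^{Q'}T'$, by their points $\infty$, along an orbit of size $p$.
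\end{proof}

\section{Cyclic actions}\label{sec:cyclic}

In this section we count torsors under groups on which $Q$ acts through a cyclic quotient. The geometric input is the following.

\begin{theorem}[{Oort conjecture, \cite{OW}, \cite{Pop}}]\label{thm:oort}
A smooth projective curve with a faithful action of a finite cyclic group, over an algebraically closed field of characteristic $p$, lifts together with the action to a complete discrete valuation ring of characteristic $0$.
\end{theorem}

Marked orbits can be lifted too, after a finite extension. Indeed, the fixed scheme of a non-trivial element on the lift is a divisor which is finite and flat over the base. Applying this to a generator of a stabiliser shows that each point has a lift with the same stabiliser.

\begin{proposition}\label{prop:cyclic}
Let $Y$ be a $Q$-curve with punctures. Let $E=E_Y$ act on a $p'$-group $M$, with $Q$ acting through a cyclic quotient. For each orbit of punctures let $f_j$ be either the constant function $1$, with label $\theta_j=\one$, or, if the orbit is free, a boundary function with label $\theta_j$ for a generator of inertia. Put $I=\int_E\prod_jf_j$.

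If $I\ne0$, then $I$ is a root of unity times a rational $p$-adic unit. If in addition $\theta_1$ is $E$-invariant, then $|I|=|\kappa_Y(\theta_1)|$.
\end{proposition}

\begin{proof}
Let $Q_0$ be a normal subgroup which acts trivially on $M$, with $\bar Q=Q/Q_0$ cyclic. A $p$-subgroup of $E$ with image in $Q_0$ acts trivially on $M$. It then acts trivially on every $M$-torsor, since it has no non-trivial homomorphism to $M$.

\emph{Cutting into pieces.} Choose one normalised component $Y_v$ from each $Q$-orbit. Let $Q_v$ be its stabiliser and $\bar Q_v$ the image of $Q_v$ in $\bar Q$. By the previous paragraph, the sheaf $M$ and its equivariant torsors on $Y_v^\circ$ descend to $\bar Q_v$-equivariant prime-to-$p$ covers of
\[Z_v^\circ=Y_v^\circ/(Q_v\cap Q_0).\]
Let $J_v\le\bar Q_v$ be the kernel of the action on $Z_v^\circ$. Taking $J_v$-fixed points identifies these torsors with $\bar Q_v/J_v$-equivariant $M^{J_v}$-torsors.

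By Theorem \ref{thm:oort} and specialisation of prime-to-$p$ covers, we may suppose that $Z_v^\circ$ is a complex curve. Remove small discs about its missing points and about the points whose stabiliser $H$ is larger than $J_v$. The quotient by $\bar Q_v/J_v$ is a compact surface $\Sigma_v$, whose fundamental group acts on $M^{J_v}$. Equivariant torsors on a removed disc of the second kind are the same as $M^H$-torsors on a disc. We regard each orbit of such discs as a further piece $\Sigma_v$, with $J_v=H$.

The groupoid of $M$-torsors for $E$ is now glued from the groupoids of $M^{J_v}$-torsors on the $\Sigma_v$. Each gluing circle, and each orbit of punctures, carries the groupoid of $M$-torsors for a group $\Zp\times H$, where $H\le\bar Q$ contains the adjacent groups $J_v$. The boundary loop of an adjacent piece topologically generates $\Zp\times H/J_v$. So Lemma \ref{lem:circle} applies. The two sides of a gluing circle define the same orthonormal basis of boundary functions, up to roots of unity. This basis is indexed by characters of $M$, and the two indexings differ by a Galois automorphism.

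\emph{Gluing.} If $(e_i)$ is an orthonormal basis for the functions on a finite groupoid, then $\sum_ie_i(x)\overline{e_i(y)}$ is the number of isomorphisms from $x$ to $y$. Hence $I$ is a sum, over all choices of a basis element on each gluing circle, of products of integrals over the pieces. By Lemma \ref{lem:frobenius}, a term vanishes unless the labels around each piece agree. The labels at the punctures are prescribed and $Y$ is connected, so at most one term survives.

In that term, the label of $\Sigma_v$ is $(\vartheta_v)_{J_v}$, where $\vartheta_v\in\Irr(M)$ is obtained from $\theta_1$ by an element of $E$ and a Galois automorphism. Therefore
\[I=0\qquad\text{or}\qquad I=\zeta\prod_v|\tau_{\vartheta_v}(J_v)|^{\chi(\Sigma_v)}\]
for a root of unity $\zeta$. This proves the first claim. If $I\ne0$ and $\theta_1$ is invariant, then
\begin{equation}\label{eq:bJ}
|I|=\prod_{J\le\bar Q}|\tau_{\theta_1}(J)|^{b_J},\qquad b_J=\sum_{v\,:\,J_v=J}\chi(\Sigma_v).
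\end{equation}

\emph{The exponents.} The pieces were constructed from $Y$ and $Q_0$ alone. Apply \eqref{eq:bJ} to an $\FF_\ell[\bar Q]$-module $M$, with all $f_j=1$. Comparing with Proposition \ref{prop:euler} gives $\sum_Jb_J\dim M^J=\sum_Ha_H\dim M^H$. Since \eqref{eq:gram} is invertible for $\bar Q$, the number $b_J$ is the sum of the $a_H$ over those $H$ with image $J$. So \eqref{eq:bJ} says that $|I|=|\kappa_Y(\theta_1)|$.
\end{proof}

\section{Punctured curves}\label{sec:punctured}

We now remove the hypothesis that the action is cyclic, in the case where all $f_j$ are $1$. We use the non-abelian Shapiro lemma (e.g.\ \cite{Stix}). It says that if $E$ permutes the factors of $M=S_1\times\dots\times S_k$ transitively and $E_1$ stabilises $S_1$, then restriction and projection give an equivalence from $M$-torsors for $E$ to $S_1$-torsors for $E_1$.

\begin{theorem}\label{thm:punctured}
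Let $Y$ be a $Q$-curve with punctures, and let $E=E_Y$.
\begin{enumerate}
\item Every extension of $E$ by a $p'$-group splits.
\item For every action of $E$ on a $p'$-group $M$,
\[\frac{|Z^1(E,M)|}{|M|}=\prod_H|M^H|^{-a_H}.\]
\item An equivariant surjection $M\to M'$ of $p'$-groups induces a surjection $Z^1(E,M)\to Z^1(E,M')$ whose fibres have equal size.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take a minimal closed subgroup surjecting onto $E$. It meets the kernel in a nilpotent group, by the Frattini argument. This intersection is trivial because $H^2$ vanishes, by (B).

Let $M_1$ be the kernel of $M\to M'$. By (1), every cocycle in $M'$ lifts to a cocycle $z$ in $M$. Its lifts are then in bijection with $Z^1(E,{}_zM_1)$, where the action is twisted by $z$. The restriction of $z$ to $Q$ is a coboundary, so $|({}_zM_1)^H|=|M_1^H|$. Hence (2) for all twists of $M_1$ implies (3). Together with (2) for $M'$, it also implies (2) for $M$.

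By induction on $|M|$, it remains to prove (2) when $M$ has no proper non-trivial $E$-stable normal subgroup. If $M$ is abelian, this is Proposition \ref{prop:euler}. Otherwise $M=S_1\times\dots\times S_k$, with non-abelian simple factors which $E$ permutes transitively. Let $E_1=E_{Y_1}$ stabilise $S_1$. By Theorem \ref{thm:cfsg}, Proposition \ref{prop:cyclic} applies to $Y_1$ and $S_1$ with all $f_j=1$. The integral is positive, so
\[\int_E1=\int_{E_1}1=\bigl\langle|S_1^H|^{-1}\bigr\rangle_{Y_1}=\bigl\langle|M^H|^{-1}\bigr\rangle_Y,\]
where the last equality is Lemma \ref{lem:RH}.
\end{proof}

\section{Proper curves and Theorem \ref{thm:3}}\label{sec:proper}

In this section $Y$ has no punctures. Attaching trees of lines changes neither $E=E_Y$ nor $\chi_Y$. By Lemma \ref{lem:tree}, applied to the stabiliser of a smooth point, we may thus assume that $Y$ has a free orbit of smooth points. Let $Y^*$ be $Y$ punctured along this orbit. Write $E^*=\Pi^*\rtimes Q$ for its group, and let $r\in\Pi^*$ be one of the boundary loops in (B).

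The elements $\sigma r\sigma^{-1}$, for $\sigma\in Q$, are the boundary loops up to conjugacy in $\Pi^*$, because $Q$ acts trivially on the ground field. So $E$ is the quotient of $E^*$ by the closed normal subgroup generated by $r$. The surface relation shows that every homomorphism from $E^*$ to a finite abelian group kills $r^{|Q|}$, and hence kills $r$.

Put $e=\sum_Ha_H$, $\kappa=\kappa_Y$ and $\kappa^*=\kappa_{Y^*}$. Since $\chi_{Y^*}=\chi_Y-\Ind_1^Q\one$, we have
\begin{equation}\label{eq:star}
\kappa^*(\theta)=\frac{|M|}{\theta(1)}\,\kappa(\theta),\qquad |\Hom(E^*,\mu)|=|\mu|^{2-e}
\end{equation}
for $\theta\in\Irr(M)^Q$ and any abelian $p'$-group $\mu$.

\subsection{A single chief factor}

\begin{proposition}\label{prop:chief}
Let $E^*$ act on a $p'$-group $M$, with $r$ acting as conjugation by some $m_0\in M$. Let $\mu\le M$ be a central subgroup with trivial action, and let $\theta\in\Irr(M)$. Suppose that one of the following holds:
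\begin{enumerate}
\item[(a)] $\theta(1)=1$;
\item[(b)] $M/\mu$ is elementary abelian of order $\theta(1)^2$;
\item[(c)] $M/\mu$ is a product of non-abelian simple groups.
\end{enumerate}
Let $f$ be a boundary function for $r$ with label $\theta$, and put $T=\int_{E^*}f$. If $\theta$ is not $E^*$-invariant, then $T=0$. If $f(z)=\Tr R(z(r)r)$ for a representation $R$ of $M\rtimes E^*$ extending $\theta$, then $T=\kappa^*(\theta)$.
\end{proposition}

\begin{proof}
\emph{Step 1: both claims hold modulo $\pp$.} The group $Q$ acts on $Z^1(\Pi^*,M)$. Its fixed points are the restrictions of the cocycles of $E^*$ which are trivial on $Q$. Since $H^1(Q,M)$ is trivial,
\[T=\frac1{|M^Q|}\sum_{z\in Z^1(\Pi^*,M)^Q}f(z).\]
The function $F(z)=\prod_{\sigma\in Q}f(\sigma z)$ is $Q$-invariant and its values are algebraic integers. Discarding the non-trivial $Q$-orbits gives
\[\int_{\Pi^*}F\equiv\frac1{|M^Q|}\sum_{z\in Z^1(\Pi^*,M)^Q}f(z)^{|Q|}\equiv T^{|Q|}\pmod\pp.\]
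Now $F$ is a product of one boundary function for each puncture, with labels the $Q$-conjugates of $\theta$. By Lemma \ref{lem:frobenius}, the left-hand side is $0$ if $\theta$ is not $E^*$-invariant, and is $(\theta(1)/|M|)^{\chi_{Y^*}(1)}$ if $f$ comes from $R$. By \eqref{eq:kappa}, we get $T\equiv0$ and $T\equiv\kappa^*(\theta)$ respectively.

\emph{Step 2: if $T\ne0$, then $T$ is a root of unity times a real $\pp$-adic unit, and $|T|=|\kappa^*(\theta)|$ when $\theta$ is invariant.} For this claim we may scale $f$ so that $f(z)=\theta(z(r)m_0)$.

In case (a), $z\mapsto\theta(z(r))$ is pulled back from a character of the group $Z^1(E^*,M^{\mathrm{ab}})$. By Theorem \ref{thm:punctured}(3), its average is $0$ or $1$. The claim follows from Theorem \ref{thm:punctured}(2).

In case (b), $\theta$ vanishes off $\mu$ and equals $\theta(1)\lambda$ on $\mu$, for a character $\lambda$. The form $\lambda([x,y])$ on $V=M/\mu$ is non-degenerate. If $T\ne0$, then $z(r)m_0\in\mu$ for some $z$. After twisting by this cocycle we may assume that $m_0\in\mu$, so that $E$ acts on $M$.

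The cocycles which contribute to $T$ are now the lifts $z$ of the elements $x\in Z^1(E,V)$, and each $x$ has $|\mu|^{2-e}$ lifts. Transgression and evaluation at $r$ identify $H^2(E,\mu)$ with $\mu$. Under this identification, $x\mapsto z(r)$ is the connecting map $H^1(E,V)\to H^2(E,\mu)$, up to sign. This map is quadratic, and its bilinear form is, up to sign, the cup product for the commutator pairing \cite[Proposition 2.9]{PR}. After applying $\lambda$, that form is non-degenerate by Poincar\'e duality. The sum of $\lambda(z(r))$ over $H^1(E,V)$ is thus a Gauss sum, equal to a root of unity times $|H^1(E,V)|^{1/2}$. Since $|H^0(E,V)|=|H^2(E,V)|$, Proposition \ref{prop:euler} gives
\[|T|=\frac{\theta(1)}{|M|}\cdot|\mu|^{2-e}\cdot\frac{|V|}{|H^0(E,V)|}\cdot|H^1(E,V)|^{1/2}=\theta(1)\,|\mu|^{1-e}\prod_H|V^H|^{-a_H/2}.\]
The form remains non-degenerate on $V^H$, so $\theta_H(1)=|V^H|^{1/2}$. Hence $|\tau_\theta(H)|=|\mu|^{-1}|V^H|^{-1/2}$, and $|T|=|\kappa^*(\theta)|$ by \eqref{eq:star}.

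In case (c), write $M/\mu=\prod S_i$. There is an equivariant surjection $\mu\times\prod\tilde S_i\to M$, and $r$ acts on the source as conjugation by a lift of $m_0$. By Theorem \ref{thm:punctured}, replacing $M$ by the source multiplies $T$ by a rational $p$-adic unit, and multiplies $|\kappa^*(\theta)|$ by the same number. The integral now factors over $\mu$ and the orbits of $E^*$ on the $\tilde S_i$. The factor $\mu$ is covered by (a). So we may assume that $M=\prod_{i=1}^k\tilde S_i$, with the factors permuted transitively.

Let $E_{Y_1}$ be the stabiliser of $\tilde S_1$, with coset representatives $x_1,\dots,x_k$ in $E^*$. Every conjugate of $r$ preserves every factor. So $Y_1$ has exactly $k$ orbits of punctures, all free, with inertia generators $x_j^{-1}rx_j$. Write $\theta=\theta_1\otimes\dots\otimes\theta_k$. Under Shapiro's equivalence, $f$ becomes a product of boundary functions at these punctures. By Theorem \ref{thm:cfsg}, Proposition \ref{prop:cyclic} applies and gives the first part of the claim. If $\theta$ is $E^*$-invariant, then $\theta_1$ is $E_{Y_1}$-invariant. The trace of an operator which permutes tensor factors is a product over its cycles, so $|\tau_\theta|=|\tau_{\theta_1}|^\uparrow$. Lemma \ref{lem:RH} now gives $|T|=|\kappa_{Y_1}(\theta_1)|=|\kappa^*(\theta)|$.

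\emph{Step 3: conclusion.} If $\theta$ is not invariant, then $T$ is not a $\pp$-adic unit by Step 1, so $T=0$ by Step 2. If $f$ comes from $R$, then the two steps give $T=\zeta\kappa^*(\theta)$ for a root of unity $\zeta\equiv1\pmod\pp$. So $\zeta$ has $p$-power order. The matrices $R(z(r)r)$ have order prime to $p$, so $\zeta^2=T/\overline T$ lies in a cyclotomic field unramified at $p$. As $p$ is odd, $\zeta=1$.
\end{proof}

\subsection{The general case}

To run an induction, we allow a central character.

\begin{theorem}\label{thm:proper}
Let $G=N\rtimes Q$ with $N$ a $p'$-group. Let $\mu\le N$ be central in $G$, and let $\lambda$ be a linear character of $\mu$. Put
\[Z(G,\lambda)=\frac1{|N|}\sum_\rho\lambda(\rho(r)),\]
where $\rho$ runs over the homomorphisms $E^*\to G$ over $Q$ with $\rho(r)\in\mu$. Then
\[Z(G,\lambda)=|\mu|\sum_{\chi\in\Irr(N\mid\lambda)^Q}\kappa(\chi).\]
\end{theorem}

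\begin{proof}
We use induction on $[N:\mu]$. If $N=\mu$, then both sides equal $|\mu|^{1-e}$ by \eqref{eq:star}. Otherwise choose $\mu<M\le N$ with $M/\mu$ minimal normal in $G/\mu$. If $M/\mu$ is abelian, then the $G$-invariant form $\lambda([x,y])$ on it is trivial or non-degenerate. So every $\theta\in\Irr(M\mid\lambda)$ satisfies (a), (b) or (c) of Proposition \ref{prop:chief}.

\emph{Clifford theory} (see \cite[Chapters 6 and 11]{Isaacs}). Let $\theta\in\Irr(M\mid\lambda)$ be $Q$-invariant, with stabiliser $G_\theta=N_\theta\rtimes Q$. Since $\theta$ extends to $M\rtimes Q$, the obstruction to extending it to $G_\theta$ has order prime to $p$. So there is a central extension
\[1\to\mu'\to G'=N'\rtimes Q\to G_\theta/M\to1\]
by a cyclic $p'$-group such that $\theta$ extends to a representation $R$ of $G_\theta\times_{G_\theta/M}G'$. Let $\mu'$ act on $R$ by $\lambda'^{-1}$. The map
\[\psi\mapsto\chi=\Ind_{N_\theta}^N(R\otimes\psi)\]
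is a $Q$-equivariant bijection from $\Irr(N'\mid\lambda')$ to the set of irreducible characters of $N$ lying over $\theta$. Every $Q$-invariant character of $N$ lies over some $Q$-invariant $\theta$, because its constituents on $M$ form an orbit of size prime to $p$.

Suppose $\psi$ is $Q$-invariant, and let $H=\langle h\rangle\le Q$. The cosets in $N/N_\theta$ fixed by $H$ have representatives in $N^H$. It follows that
\[\hat\chi(h)=[N^H:N_\theta^H]\,\hat\theta(h)\,\hat\psi(h)\]
up to a root of unity. The equality is exact, since both sides are integers congruent to $\chi(1)$ modulo $p$. Also $|N_\theta^H|=|M^H||N'^H|/|\mu'|$. Hence
\begin{equation}\label{eq:clifford}
\kappa(\chi)=|\mu'|^e\,\kappa(\theta)\,\kappa(\psi).
\end{equation}

\emph{The count.} On $M$, the extension of $\lambda$ by zero equals $\frac{|\mu|}{|M|}\sum_{\theta\in\Irr(M\mid\lambda)}\theta(1)\theta$. Each $\rho$ in the sum induces a homomorphism $\bar\rho:E\to G/M$ over $Q$. Therefore
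\[Z(G,\lambda)=\frac{|\mu|}{[N:M]}\sum_{\bar\rho}\sum_\theta\frac{\theta(1)}{|M|}\,T(\bar\rho,\theta),\qquad T(\bar\rho,\theta)=\frac1{|M|}\sum_\rho\theta(\rho(r)),\]
where the last sum is over all lifts $\rho:E^*\to G$ of $\bar\rho$.

A lift $\rho_0$ exists by Theorem \ref{thm:punctured}(1). It defines an action of $E^*$ on $M$ in which $r$ is conjugation by $\rho_0(r)\in M$, and the lifts correspond to cocycles. By Proposition \ref{prop:chief}, $T(\bar\rho,\theta)=0$ unless $\bar\rho$ has image in $G_\theta/M$. In that case $G_\theta$ contains a Sylow $p$-subgroup of $G$, so an $N$-conjugate of $\theta$ is $Q$-invariant. We may thus sum over $Q$-invariant representatives $\theta$ of $N$-orbits, each with weight $[N:N_\theta]$.

For such $\theta$ and $\bar\rho$, choose a lift $\rho':E^*\to G'$. The map $(m,x)\mapsto R(m\rho_0(x),\rho'(x))$ is a representation of $M\rtimes E^*$ extending $\theta$. So Proposition \ref{prop:chief} gives
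\[T(\bar\rho,\theta)=\kappa^*(\theta)\,\lambda'(\rho'(r)).\]
There are $|\mu'|^{2-e}$ choices of $\rho'$. Using \eqref{eq:star}, we obtain
\[Z(G,\lambda)=|\mu|\sum_\theta\frac{\kappa(\theta)}{[N_\theta:M]}\sum_{\bar\rho:E\to G_\theta/M}\lambda'(\rho'(r))=|\mu|\sum_\theta\kappa(\theta)\,|\mu'|^{e-1}Z(G',\lambda').\]
Since $[N':\mu']<[N:\mu]$, the inductive hypothesis applies to $Z(G',\lambda')$. The result follows from \eqref{eq:clifford}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The complements to $N$ in $G$ are conjugate, and there are $[N:N^Q]$ of them. So for $\mu=1$ we have $Z(G,\one)=|\Hom_Q(\Pi_Y,N)|/|N^Q|$. Apply Theorem \ref{thm:proper} to the special fibre in (A).

This proves the formula when $Q$ is the wild inertia group of a sufficiently large extension. The formula is unchanged on passing to a quotient of $Q$ through which both actions factor: taking invariants under the kernel shows that the new coefficient of $J$ is the sum of the $a_H$ with image conjugate to $J$.
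\end{proof}

\begin{example}
Let $p=3$ and let $Q=C_3$ act on $y^2=x^3-x$ by $x\mapsto x+1$. Then $a_Q=3$ and $a_1=-1$. Let $N$ be the quaternion group of order $8$ with a non-trivial $Q$-action. The invariant characters have degrees $1$ and $2$, and the formula gives
\[2\left(8\cdot\left(\tfrac12\right)^3+4\cdot\left(-\tfrac12\right)^3\right)=1.\]
This is correct: $\Pi_Y$ is abelian with trivial coinvariants, and $Q$ acts trivially on every $Q$-stable abelian subgroup of $N$.
\end{example}

\section{Normal forms and Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:models}

The counts above depend on $Y$ only through $\chi_Y$. They do not involve the dual graph, the ramification filtrations on the components, or the characteristic.

\begin{proposition}\label{prop:rigid}
Let $Y$ and $Y'$ be $Q$-curves, possibly over fields of different characteristics, such that both or neither have punctures. If $\chi_Y=\chi_{Y'}$, then there is a $Q$-equivariant isomorphism $\Pi_Y\cong\Pi_{Y'}$.
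\end{proposition}

\begin{proof}
By Theorem \ref{thm:punctured} or \ref{thm:proper}, we have $|\Hom_Q(\Pi_Y,N)|=|\Hom_Q(\Pi_{Y'},N)|$ for every $p'$-group $N$ with a $Q$-action. By induction on $|N|$, the numbers of equivariant surjections also agree. So for each finite equivariant quotient $N$ of $\Pi_{Y'}$, the set of equivariant surjections $\Pi_Y\to N$ is finite and non-empty. An element of the inverse limit of these sets is an equivariant surjection $\Pi_Y\to\Pi_{Y'}$. By symmetry there is one in the other direction. A surjective endomorphism of a finitely generated profinite group is injective, so both are isomorphisms.
\end{proof}

Let $V$ be a $\QQ$-representation of $Q$ of dimension $2g$. By Theorem \ref{thm:roquette},
\begin{equation}\label{eq:decomp}
V=2s\cdot\one+\sum_i\bigl(\Ind_{B_i}^Q\one-\Ind_{A_i}^Q\one\bigr),\qquad[A_i:B_i]=p.
\end{equation}
The multiplicity of $\one$ is even because the other summands have dimension divisible by $p-1$.

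\begin{proof}[Proof of Theorem \ref{thm:1}]
We may assume $g\ge1$. Lemma \ref{lem:conductors} shows that (1) and (2) are equivalent, and (3) implies (2) by abelianising. Given (2), choose one extension $L/K$ as in (A) for both curves. The special fibres have the same Euler character, so Proposition \ref{prop:rigid} gives (3).

By Theorem \ref{thm:roquette}, the $W_K$-representation $V_\ell J_C$ is defined over $\QQ$. It remains to realise a given $V$. Let $W_K$ act on $V$ through $Q$. After a finite tame extension of $K$, the quotient $Q$ is the Galois group of an extension $L/K$. Decompose $V$ as in \eqref{eq:decomp}, and choose a polynomial $f_i$ of degree $p$ defining $L^{B_i}$ over $L^{A_i}$.

Choose distinct closed points of $\Proj^1_K$ with residue fields $L^{A_i}$. At the $i$-th point, attach the curve $y^2=f_i(x)$ over $L^{A_i}$ by its point at infinity. At $s$ further rational points, attach elliptic curves with rational $2$-torsion. This gives a curve $C_0/K$ of compact type and genus $g$. The $2$-torsion of the Jacobian of $y^2=f_i(x)$ is the degree zero part of the permutation module on the roots of $f_i$. Hence $J_{C_0}[2]$ is the reduction of $V$ modulo $2$.

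Nodal curves have unobstructed deformations, so $C_0$ is the fibre at a $K$-point of a family of curves of compact type with smooth base and smooth general fibre. The $2$-torsion of the relative Jacobian is finite \'etale. By the implicit function theorem, there is a nearby $K$-point whose fibre $C$ is smooth and satisfies $J_C[2]\cong J_{C_0}[2]$. Since $W_K$ is pro-$p$ and $p$ is odd, $V_2J_C\cong V\otimes\QQ_2$ as representations of $W_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $Q$ and $Y$ as in (A), and decompose the rational form $V$ of $V_\ell J_C$ as in \eqref{eq:decomp}. Start with a complex line on which $Q$ acts trivially, and attach $s$ elliptic curves with trivial action. For each $i$, attach the tree of Lemma \ref{lem:tree} for $A_i$ by its fixed point. Let $A_i/B_i$ act on $D:y^2=x^p-1$ by multiplying $x$ by $p$-th roots of unity. Then $H^1(D,\QQ)$ is the non-trivial irreducible $\QQ$-representation of $A_i/B_i$. Attach the curves $Q\times^{A_i}D$, by their points at infinity, along the orbit $Q/A_i$ of the $i$-th tree.

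The resulting $Q$-curve $X$ has compact type and $\chi_X=2-V=\chi_Y$. Proposition \ref{prop:rigid} gives (1).

For (2), let $\Sigma$ be the surface obtained by smoothing the nodes of $X$, so that $\Pi_X$ is the prime-to-$p$ completion of $\pi_1(\Sigma)$. Let $\Delta$ be the abelian group generated by the Dehn twists about the vanishing circles. Each $\sigma\in Q$ lifts to a mapping class of $\Sigma$, well defined modulo $\Delta$. Let $\Gamma$ be the group of all these lifts. Then $\Gamma/\Delta$ is a quotient of $Q$.

A lift of $\sigma$ acts on an admissible cover in the same way as $\sigma$ over $X^\circ$. At a node, both identify a cover of a circle with its pull-back by a rotation of $p$-power order. The lift uses a path of rotations, while $\sigma$ uses the canonical identification of \S\ref{sec:Qcurves}. Both identifications are functorial, so they differ by an element of $\Zp$. Thus the two outer automorphisms of $\Pi_X$ differ by a product of $\Zp$-powers of Dehn twists. These products form the closure $\overline\Delta$ of $\Delta$ in $\Out(\Pi_X)$, which has order prime to $p$. The closure of $\Gamma$ is therefore the product of $\overline\Delta$ and the image of $Q$, and that image is a Sylow $p$-subgroup.
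\end{proof}

\appendix
\section{The prime 2}\label{app:A}

For $p=2$, the Weil pairing gives an invariant of wild monodromy which conductor exponents do not detect.

\begin{proposition}
There are curves $C$ and $C'$ of genus $2$ over $\QQ_2$ which have the same wild conductor exponent over every finite extension, but non-isomorphic wild monodromy.
\end{proposition}

\begin{proof}
The elliptic curve $A:y^2=x^3-x$ has conductor $32$, so its wild conductor exponent at $2$ is $3$. Inertia acts on $A[3]$ through a subgroup of $\mathrm{SL}_2(\FF_3)$. This subgroup is cyclic unless it contains the quaternion group $Q_8$, and a cyclic image would give an even wild conductor exponent by the Hasse--Arf theorem. So wild inertia acts through $Q_8$, and $A[3]$ is absolutely irreducible for it.

Let $A\to A'$ be a $2$-isogeny over $\QQ_2$. It identifies $A[3]$ with $A'[3]$ and multiplies the Weil pairing by $2$. Join $A$ to $A$, and $A$ to $A'$, at their origins. Smoothing these two curves as in the proof of Theorem \ref{thm:1} gives curves $C$ and $C'$ with
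\[J_C[3]\cong A[3]\perp A[3],\qquad J_{C'}[3]\cong A[3]\perp A'[3]\]
as Galois modules with pairings. The underlying modules are isomorphic, so the wild conductor exponents agree over every finite extension.

Both modules have the form $A[3]\otimes\FF_3^2$. Their pairings are the tensor products of the Weil pairing with the symmetric forms $\mathrm{diag}(1,1)$ and $\mathrm{diag}(1,2)$. An isomorphism of wild monodromies preserves the cup product on $H^1(\Pi,\FF_3)$ up to a scalar. By Schur's lemma, it would make these two forms similar. This is impossible, because similar binary forms over $\FF_3$ have the same determinant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMO} M. Asada, M. Matsumoto and T. Oda, \emph{Local monodromy on the fundamental groups of algebraic curves along a degenerate stable curve}, J. Pure Appl. Algebra 103 (1995).

\bibitem{Bertin} J. Bertin, \emph{Obstructions locales au rel\`evement de rev\^etements galoisiens de courbes lisses}, C. R. Acad. Sci. Paris 326 (1998).

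\bibitem{Bouc} S. Bouc, \emph{A remark on a theorem of Ritter and Segal}, J. Group Theory 4 (2001).

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem{M2D2} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023).

\bibitem{FQ} D. Freed and F. Quinn, \emph{Chern--Simons theory with finite gauge group}, Comm. Math. Phys. 156 (1993).

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Illusie} L. Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P. Deligne)}, Ast\'erisque 82--83 (1981).

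\bibitem{Isaacs} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{Kisin} M. Kisin, \emph{Prime to $p$ fundamental groups, and tame Galois actions}, Ann. Inst. Fourier 50 (2000).

\bibitem{KM} M. Kumar and P. Mandal, \emph{A criterion for solving embedding problems for the \'etale fundamental group of curves}, arXiv:2303.01187.

\bibitem{Mochizuki} S. Mochizuki, \emph{The local pro-$p$ anabelian geometry of curves}, Invent. Math. 138 (1999).

\bibitem{OSS} A. Obus, P. Srinivasan and C. Stewart, \emph{Conductor-discriminant inequality for tamely ramified cyclic covers I}, arXiv:2609.20553.

\bibitem{OW} A. Obus and S. Wewers, \emph{Cyclic extensions and the local lifting problem}, Ann. of Math. 180 (2014).

\bibitem{Oda} T. Oda, \emph{A note on ramification of the Galois representation on the fundamental group of an algebraic curve, II}, J. Number Theory 53 (1995).

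\bibitem{PR} B. Poonen and E. Rains, \emph{Self cup products and the theta characteristic torsor}, Math. Res. Lett. 18 (2011).

\bibitem{Pop} F. Pop, \emph{The Oort conjecture on lifting covers of curves}, Ann. of Math. 180 (2014).

\bibitem{Roquette} P. Roquette, \emph{Realisierung von Darstellungen endlicher nilpotenter Gruppen}, Arch. Math. 9 (1958).

\bibitem{Saidi} M. Sa\"idi, \emph{Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes}, Compositio Math. 107 (1997).

\bibitem{SerreReps} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem{Serre90} J.-P. Serre, \emph{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$}, C. R. Acad. Sci. Paris 311 (1990).

\bibitem{Spencer} H. Spencer, \emph{Wild conductor exponents of curves}, arXiv:2409.12688.

\bibitem{Spencer2} H. Spencer, \emph{Simply branched covers of curves and wild conductor exponents}, arXiv:2607.24454.

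\bibitem{Stix} J. Stix, \emph{Trading degree for dimension in the section conjecture: the non-abelian Shapiro lemma}, Math. J. Okayama Univ. 52 (2010).

\bibitem{Turaev} V. Turaev, \emph{On certain enumeration problems in two-dimensional topology}, arXiv:0804.1489.

\bibitem{Wielandt} H. Wielandt, \emph{Beziehungen zwischen den Fixpunktzahlen von Automorphismengruppen einer endlichen Gruppe}, Math. Z. 73 (1960).

\end{thebibliography}
\end{document}
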